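# The hybrid coding theorem by a union bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minero, Lim and Kim gave a sufficient condition for sending correlated sources over a multiple access channel within prescribed distortions. We prove their theorem in full in about a page, using only the inequality $1-x\le e^{-x}$, the union bound and the weak law of large numbers. Every word receives a random label, and an encoder picks a word whose label is less than $\gamma$ times its conditional probability. A union bound over all possible picks costs only a constant factor. This one observation replaces the covering lemma, the Markov lemma and the analysis of the dependence between the chosen word and the codebook.

## 1. The theorem

All alphabets are finite and logarithms are to base 2. There are $k$ senders. Sender $j$ observes the $j$th component of a memoryless source $S=(S_1,\dots,S_k)\sim p(s)$, and the senders share a memoryless channel $W(y|x_1,\dots,x_k)$.

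A code of length $n$ consists of deterministic encoders $s_j^n\mapsto x_j^n$ and a deterministic decoder $y^n\mapsto(\hat s_1^n,\dots,\hat s_k^n)$. Given distortion measures $d_j$ with values in $[0,\infty)$, a tuple $(D_1,\dots,D_k)$ is *achievable* if some sequence of codes satisfies
$$\limsup_{n\to\infty}\frac1n\sum_{i=1}^n \mathsf E\, d_j(S_{ji},\hat S_{ji})\le D_j\qquad\text{for all } j.$$
For $A\subseteq\{1,\dots,k\}$ write $U_A=(U_j)_{j\in A}$, and write $U$ for the whole tuple.

**Theorem (Minero, Lim and Kim [1]).** *Let $(Q,S,U,Y)$ have the law*
$$p(q)\,p(s)\prod_{j=1}^k p(u_j|s_j,q)\cdot W\big(y\,\big|\,x_1(q,u_1,s_1),\dots,x_k(q,u_k,s_k)\big)$$
*for some functions $x_j$. Let the functions $\hat s_j$ satisfy $\mathsf E\,d_j(S_j,\hat s_j(Q,U,Y))\le D_j$. If*
$$I(U_A;S_A\,|\,U_{A^c},Q)<I(U_A;Y\,|\,U_{A^c},Q)\qquad\text{for every nonempty }A,\tag{1}$$
*then $(D_1,\dots,D_k)$ is achievable.*

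For $k=2$, the three sets $A$ give exactly the three inequalities of the main result of [1], its Theorem 2. For $k=1$ and constant $Q$, this is Theorem 1 of [1]. We keep $k$ general because it covers both at no extra cost.

## 2. Earlier proofs and what is new

An encoder chooses its word by searching a random codebook. This causes two difficulties:

- Words chosen separately by different encoders must be shown to behave jointly as they would under $p$.
- The choice, and hence the channel output, depends on the words that were *not* sent. The usual packing argument therefore does not apply.

**Proofs by typicality.** The proof in [1] uses the covering lemma and handles the first difficulty with the Markov lemma [2, §12.1.1]. For the second it proves a lemma on the conditional law of an unsent codeword. It then bounds six error events and eliminates the codebook rates. Lee and Chung [3] recover the theorem from a typicality-based theorem for general acyclic networks.

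**One-shot methods.** The shortest earlier routes we know are the following two.

- Liu and Li [4] prove a general network theorem. Its asymptotic corollary, with decoding order $U_1,U_2$, gives (1) for two senders. The proof rests on exact sampling by exponential variables [5], the generalized Poisson matching lemma of Li and Anantharam [6], and a refinement lemma that turns ranks into harmonic weights for joint decoding.
- Yassaee, Aref and Gohari [7] use randomized encoders and a randomized decoder, each with a random normalizing sum. They bound the success probability from below by a multivariate Jensen inequality. They treat Berger–Tung coding and lossless transmission over a multiple access channel, and their method adapts to the present theorem.

Related methods first show that the law induced by the code is close to $p$. They do so by soft covering [8] or by the output statistics of random binning [9].

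**What is new.** The contribution is the proof, and in particular the Lemma below. We do not show that the induced law equals $p$ or is close to it. We use only that it is at most a constant times $p$ when every encoder finds a word. This is immediate from the encoding rule, and it disposes of both difficulties at once.

As a result, the proof never computes the probability that a word is chosen, and never conditions the codebook on that choice. Compared with [1, 3], it needs no covering, Markov or dependence lemma. Compared with [4], it needs no exact sampling, matching lemma or ranks. Compared with [7], it needs no normalizing sums, convexity or private randomization. The price is a constant factor in the error bound, and we claim no improvement on the finite-blocklength bounds of [4, 6, 7].

**Credit for the ingredients.** Bounding "chosen" by "eligible" is the *overcounting* idea of Radhakrishnan, Sen and Warsi [10], who combined it with rejection sampling for the broadcast channel. There a single encoder screens codeword pairs in advance, a second-moment covering lemma shows that it succeeds, and overcounting controls the wrong codewords.

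We make two changes. We label the whole alphabet instead of drawing a codebook, which reduces covering to one line. We also overcount the entire failure event for separate encoders, which removes the Markov lemma.

The eligibility rule is Poisson sampling with permanent random numbers from survey statistics [11]. It is also a threshold version of the minimization rule in [5]. The decoding step follows Cover's proof of the Slepian–Wolf theorem [12], and reading conditions such as (1) as Slepian–Wolf conditions is the viewpoint of [9].

## 3. The proof

### 3.1 A selection lemma

Consider a law on finite sets of the form
$$p(s,u,y)=p(s)\prod_{j=1}^k p(u_j|s_j)\cdot p(y|s,u).\tag{2}$$
We consider only $s$ with $p(s)>0$. For these, the kernel $p(y|s,u)$ is given for every $u$.

Fix $\gamma>0$. For each $j$, give every word $v$ in the alphabet of $U_j$ a *label* $Z_j(v)$. All labels are independent and uniform on $[0,1]$. Call $v$ *eligible for $s_j$* if
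$$Z_j(v)<\gamma\,p(v|s_j).$$

Run the following experiment, whose probabilities we denote by $\mathsf P$.

1. Draw $\tilde S\sim p(s)$, independently of the labels.
2. Encoder $j$ takes $\tilde U_j$ to be the first word, in a fixed order, that is eligible for $\tilde S_j$. If there is none, the encoder is *stuck* and takes a fixed default word.
3. Draw $\tilde Y\sim p(\cdot\,|\tilde S,\tilde U)$.

**Lemma.** *For each triple $(s,u,y)$, let $F(s,u,y)$ be an event determined by the labels other than $Z_1(u_1),\dots,Z_k(u_k)$. Then*
$$\mathsf P\big(\text{some encoder is stuck, or }F(\tilde S,\tilde U,\tilde Y)\text{ occurs}\big)\le k e^{-\gamma}+\gamma^k\sum_{s,u,y}p(s,u,y)\,\mathsf P\big(F(s,u,y)\big).$$

*Proof.* For every $s_j$, encoder $j$ is stuck with probability
$$\prod_v\max\{0,\,1-\gamma p(v|s_j)\}\le\prod_v e^{-\gamma p(v|s_j)}=e^{-\gamma}.$$

Given the labels, the probability that no encoder is stuck and the outcome is $(s,u,y)$ is at most
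$$p(s)\cdot\mathbf 1\{\text{each }u_j\text{ is eligible for }s_j\}\cdot p(y|s,u).$$
Multiply this by the indicator of $F(s,u,y)$ and average over the labels. The eligibility event involves only $Z_1(u_1),\dots,Z_k(u_k)$. It is therefore independent of $F(s,u,y)$, and its probability is at most $\gamma^k\prod_j p(u_j|s_j)$. The average is thus at most $\gamma^k p(s,u,y)\,\mathsf P(F(s,u,y))$. Sum over $(s,u,y)$. ∎

### 3.2 Proof of the theorem

**Step 1: Notation.** The form of the law gives $H(U_A|S_A,U_{A^c},Q)=\sum_{j\in A}H(U_j|S_j,Q)$. Subtracting each side of (1) from $H(U_A|U_{A^c},Q)$ therefore turns (1) into
$$H(U_A|U_{A^c},Y,Q)<\sum_{j\in A}H(U_j|S_j,Q).$$

Draw an i.i.d. sequence $Q^n$, independent of the sources, and give it to all terminals. It will be fixed in Step 5. Until then, rename $(Q,S_j)$ as $S_j$ and $(Q,Y)$ as $Y$, so that the law has the form (2). Since the inequalities are strict, we can choose numbers $r_j$ with
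$$r_j<H(U_j|S_j)\ \text{ for all }j,\qquad \sum_{j\in A}r_j>H(U_A|U_{A^c},Y)\ \text{ for all }A\ne\emptyset.\tag{3}$$
From now on $s,u,y$ denote sequences of length $n$, and $p$ denotes the $n$-fold product law. Put $t_j=2^{-nr_j}$ and $t_A=\prod_{j\in A}t_j$.

**Step 2: Good triples.** Fix $\varepsilon>0$, and fix $\gamma>0$ with $ke^{-\gamma}<\varepsilon$. Call $(s,u,y)$ *good* if $p(s,u,y)>0$ and

- **(a)** $p(u_j|s_j)\le t_j$ for all $j$;
- **(b)** $p(u_A|u_{A^c},y)\ge n\,t_A$ for all $A\neq\emptyset$;
- **(c)** $\frac1n\sum_{i} d_j\big(s_{ji},\hat s_j(u_{1i},\dots,u_{ki},y_i)\big)\le D_j+\varepsilon$ for all $j$.

After taking $-\frac1n\log$ in (a) and (b), each condition concerns an average of $n$ bounded variables that are i.i.d. under $p$. Their means are $H(U_j|S_j)$, $H(U_A|U_{A^c},Y)$ and at most $D_j$, respectively. By (3) and the weak law of large numbers,
$$\beta_n:=p(\text{not good})\to0.$$

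**Step 3: The code.** Label all words of length $n$. Encoder $j$ selects $u_j$ as in §3.1 and transmits $x_j(u_{ji},s_{ji})$ for $i=1,\dots,n$. The sources, selected words and channel output then follow exactly the experiment of §3.1.

The decoder forms the lists
$$C_j=\{v:\ Z_j(v)<\gamma t_j\}.$$
It takes the first $\hat u\in C_1\times\dots\times C_k$ that maximizes $p(\hat u,y)$, or a default tuple if this set is empty. It outputs $\hat s_j(\hat u_{1i},\dots,\hat u_{ki},y_i)$ for all $i$ and $j$.

**Step 4: Rivals.** Fix a good triple $(s,u,y)$. Call a tuple $v\ne u$ a *rival* if
$$p(v,y)\ge p(u,y)\qquad\text{and}\qquad v_j\in C_j\ \text{ for every }j\text{ with }v_j\ne u_j.$$
Whether a rival exists does not depend on $Z_1(u_1),\dots,Z_k(u_k)$.

Consider the tuples $v$ that differ from $u$ exactly in the components $j\in A$. Their probabilities $p(v,y)$ sum to at most $p(u_{A^c},y)$. So the number of them with $p(v,y)\ge p(u,y)$ is at most
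$$\frac{p(u_{A^c},y)}{p(u,y)}=\frac1{p(u_A|u_{A^c},y)}\le\frac1{n\,t_A},$$
by (b). Each of these is a rival with probability at most $\gamma^{|A|}t_A$. Hence
$$\mathsf P(\text{a rival exists})\le\sum_{A\neq\emptyset}\frac{\gamma^{|A|}}n\le\frac{(1+\gamma)^k}{n}.\tag{4}$$

**Step 5: Conclusion.** Say that the code *fails* if an encoder is stuck, or the realized triple is not good, or it is good and has a rival. Apply the Lemma, taking $F(s,u,y)$ to be "a rival exists" for good triples and the sure event for the others. By (4),
$$\mathsf P(\text{failure})\le ke^{-\gamma}+\gamma^k\Big(\beta_n+\frac{(1+\gamma)^k}{n}\Big).\tag{5}$$
Since $\gamma$ does not depend on $n$, this is less than $\varepsilon$ for all large $n$.

Suppose the code does not fail, and let $(s,u,y)$ be the realized triple. Eligibility and (a) give $Z_j(u_j)<\gamma t_j$, so $u_j\in C_j$ for all $j$. There is no rival, so $\hat u=u$. By (c), every distortion is then at most $D_j+\varepsilon$.

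The labels and $Q^n$ are independent of the original sources and the channel noise. For each large $n$, fix a realization of them for which the conditional failure probability is less than $\varepsilon$. This gives a deterministic code whose expected distortions are at most
$$D_j+\varepsilon+\varepsilon\max d_j$$
for all $j$ simultaneously. Letting $\varepsilon\to0$ slowly with $n$ proves the theorem. ∎

## Appendix: the relay theorems

This appendix is not needed for the main theorem. It shows that the same Lemma also gives the two remaining theorems of [1].

A sender transmits $X$, relay $j$ observes $S_j$ and transmits $x_j(U_j,S_j)$ over a second hop, and a receiver observes $Y$. The single-letter law is
$$p(x)\,p(s|x)\prod_j p(u_j|s_j)\cdot p(y|x,s,u).$$

**Proposition.** *Suppose that for every $A\subseteq\{1,\dots,k\}$, including $A=\emptyset$,*
$$R<I(X,U_A;U_{A^c},Y)-I(U_A;S_A|X).\tag{6}$$
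*Let the sender use $\lceil 2^{nR}\rceil$ independent codewords $X(m)$ with i.i.d. $p(x)$ entries, and let the relays select words as in §3.1. Then there is a decoder whose error probability, averaged over codewords and labels, is at most $ke^{-\gamma}+o(1)$.*

*Proof.* The right side of (6) equals
$$\sum_{j\in A}H(U_j|S_j)+H(U_{A^c},Y)-H(U,Y|X).$$
Choose real numbers $r_j<H(U_j|S_j)$ so that (6) still holds with $r_j$ in place of $H(U_j|S_j)$. Define $t_j$, $t_A$ and $C_j$ as before, with $t_\emptyset=1$.

Call a tuple of sequences $(x,s,u,y)$ good if it has positive probability, satisfies (a), and satisfies
$$2^{nR}\,t_A\,\frac{p(u_{A^c},y)}{p(u,y|x)}\le\frac1n\qquad\text{for all }A.$$
By the weak law, $\beta_n:=p(\text{not good})\to0$.

The decoder maximizes $p(v,y|X(m))$ over messages $m$ and tuples $v\in C_1\times\dots\times C_k$, and outputs $m$. Fix the sent message and a good tuple. A rival is now a pair $(m',v)$ such that $m'$ is an unsent message, $p(v,y|X(m'))\ge p(u,y|x)$, and $v_j\in C_j$ whenever $v_j\ne u_j$.

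By Markov's inequality, $p(v,y|X(m'))\ge p(u,y|x)$ has probability at most $p(v,y)/p(u,y|x)$. Codewords and labels are independent. Summing over $m'$, over $A$, and over the $v$ that differ from $u$ exactly on $A$ gives
$$\mathsf P(\text{a rival exists})\le\sum_A2^{nR}\gamma^{|A|}t_A\frac{p(u_{A^c},y)}{p(u,y|x)}\le\frac{(1+\gamma)^k}{n}.$$

Condition on the unsent codewords and apply the Lemma as in Step 5, with $(x,y)$ in the role of $y$ and with kernel $p(x|s)\,p(y|x,s,u)$. Averaging over the unsent codewords gives (5). In the absence of failure, each $u_j$ lies in $C_j$ and no rival exists, so the sent message is decoded. ∎

In both relay networks of [1], the two hops are separate channels. The relays can therefore work one block late, so that $b$ blocks carry $b-1$ messages. For fixed $b$, take $\gamma$ and then $n$ large, and fix codewords and labels for which the sum of all error probabilities is small. Then let $b\to\infty$.

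**Diamond network.** Take $X=X_1$, $S=(Y_2,Y_3)$, $U=(U_2,U_3)$ and $Y=Y_4$. The four sets $A$ in (6) give the four terms of [1, Theorem 4].

**Two-way relay channel.** As in the proof in [1], each end node knows its own codeword. For node 1 take $k=1$, $X=X_2$, $S=Y_3$, $U=U_3$ and $Y=(X_1,Y_1)$. Then (6) reads
$$R_2<\min\big\{I(X_2;Y_1,U_3|X_1),\ I(X_2,U_3;X_1,Y_1)-I(Y_3;U_3|X_2)\big\}.$$
Node 2 is symmetric. This is [1, Theorem 3], with one misprint corrected. The arXiv statement has $I(Y_3;U_3|X_1)$ in the bound on $R_2$, whereas its own proof gives $I(Y_3;U_3|X_2)$, as here.
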